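\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{natbib}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{algorithm}

\newtheorem{prop}{Proposition}
\newtheorem{Lemma}{Lemma}
\newcommand{\Add}{\mathrm{Add}}
\newcommand{\Drop}{\mathrm{Drop}}

\numberwithin{equation}{section}

\begin{document}

\title{A note on the Keyfitz problem for samples of any fixed size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent We study how to update an unequal probability sample of fixed size $n$ after its inclusion probabilities have been revised, replacing as few units as possible. For $n=1$, Keyfitz (1951) showed that the obvious lower bound on the expected number of replacements can always be reached. We solve the problem for every $n$ in the minimax sense. When the inclusion probabilities are at most $b$, we prove that the smallest multiple of this lower bound which can be guaranteed is exactly $1+b(n-1)/(n-b)$. It is attained by an explicit polynomial-time algorithm which turns a Sampford sample into a Sampford sample. If only two probabilities are revised, the algorithm has the largest expected overlap possible for the two designs. For $b<1$, its guarantee is strictly better than that of any method based on permanent random numbers.
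\end{abstract}

\section{Introduction} \label{sec:intro}

\noindent In a repeated survey, the size measures become outdated and the inclusion probabilities have to be revised. Recruiting a new unit is costly, so the new sample should retain as much of the old one as possible. \citet{key:51} gave an optimal rule for one unit per stratum, and the large literature on its extensions is reviewed by \citet{ern:99}. If the two samples are selected simultaneously, an optimal overlap is available for any sample size \citep{ern:98,mat:ski:09}. The difficult case is that of sequential selection, where the first sample is drawn before the new probabilities are known. For two given designs, it is a transportation problem \citep{cau:cox:ern:85} with one variable for each pair of samples, whose solution need not reach the bound set by the inclusion probabilities \citep{mat:til:05}. \citet{ern:98} observed that the earlier procedures for large samples give up either optimality or the fixed sample size. To our knowledge, the overlap that a sequential procedure can guarantee for $n \geq 2$ has remained undetermined. \\

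\noindent Several guarantees are known, in terms of the ratio between the expected number of replacements and its lower bound. Poisson sampling with permanent random numbers \citep{bre:ear:joy:72} has ratio $1$, but a random size. Pareto sampling \citep{ros:97} has a fixed size, but meets the target probabilities only approximately. With both requirements, \citet{nao:25} obtained a ratio of order $\log n$ by means of permanent random numbers, and this was lowered to $6$ by \citet{ana:haq:ma:26} and \citet{ces:col:26} for the maximum entropy design. In work on paging, \citet{blu:bur:kal:99} obtained the ratio $2$ by rebalancing the whole distribution of the sample. Their method gives no control on the new design beyond its first-order inclusion probabilities. \\

\noindent We determine the best possible ratio, for each sample size and each bound on the inclusion probabilities, and we reach it with the design of \citet{sam:67} on both occasions. The closest earlier results on this design come from apportionment. Suppose that the probabilities increase on a set of units and decrease elsewhere. \citet{cor:24} proved that this set, if of size $n$, becomes more likely to be the sample, and they deduced that the design is a Lipschitz function of the probabilities. \citet{azi:mac:suz:26} proved their conjecture that the number of units selected in such a set, of any size, increases stochastically. These monotonicity properties concern the distribution of one count, whereas we need to couple two whole samples. \\

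\noindent Section \ref{sec:not} sets out the problem. In Section \ref{sec:two}, we treat the revision of two probabilities, for which we solve the transportation problem exactly. The general procedure and its guarantee are given in Section \ref{sec:gen}. We show in Section \ref{sec:opt} that no sequential procedure has a better guarantee, and that permanent random numbers cannot go below the ratio $2$. Section \ref{sec:num} contains a numerical illustration, and Section \ref{sec:conc} some closing remarks. All the proofs are in the Appendix.

\section{Notation} \label{sec:not}

\noindent Let $U$ be a population, or a stratum, of $N$ units. Let $\pi$ and $\pi'$ be two non-random vectors in $[0,1]^N$ whose components sum to the same integer $n \geq 1$. They are the old and the new inclusion probabilities. A birth has $\pi_k=0$, and a death has $\pi'_k=0$. A procedure specifies, for every $N$, $\pi$ and $\pi'$, the joint distribution of an old sample $S$ and of a new sample $S'$. We use three conditions:
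\begin{itemize}
  \item[SP1:] Both samples have size $n$, with $\Pr(k \in S)=\pi_k$ and $\Pr(k \in S')=\pi'_k$ for all $k \in U$.
  \item[SP2:] The distribution of $S$ does not depend on $\pi'$.
  \item[IP:] For a given $b \in (0,1]$, we have $\pi_k \leq b$ and $\pi'_k \leq b$ for all $k \in U$.
\end{itemize}
A procedure which satisfies (SP1) and (SP2) is called \emph{sequential}. Condition (IP) bears on the inclusion probabilities only, and is void when $b=1$. \\

\noindent The number of replacements is $|S' \setminus S|=n-|S \cap S'|$. Under (SP1),
\begin{equation} \label{eq:delta}
E|S' \setminus S| \; \geq \; \delta(\pi,\pi') = \sum_{k \in U} \max(\pi'_k-\pi_k,0).
\end{equation}
We define the \emph{loss factor} of a procedure, for given $n$ and $b$, as the supremum of $E|S' \setminus S|/\delta(\pi,\pi')$ over all $N$ and all $\pi \neq \pi'$ satisfying (IP). The rule of Keyfitz has loss factor $1$ for $n=1$. We will show that the smallest loss factor of a sequential procedure is
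\begin{equation} \label{eq:L}
L(n,b) = 1+b\,\frac{n-1}{n-b},
\end{equation}
with the convention $L(1,1)=1$. Note that $L(n,b) \leq 1+b$. \\

\noindent The Sampford design gives to a subset $s$ of size $n$ the probability
\begin{equation} \label{eq:samp}
p_\pi(s) \; \propto \; \Big\{\prod_{k \in s} \pi_k \prod_{k \notin s}(1-\pi_k)\Big\} \sum_{k \notin s} \pi_k,
\end{equation}
where the last sum is also equal to $\sum_{k \in s}(1-\pi_k)$. If all the $\pi_k$ are $0$ or $1$, then $p_\pi$ is the corresponding deterministic design. The inclusion probabilities of $p_\pi$ are exactly $\pi$ \citep{sam:67,haj:81}. Simple random sampling is the special case of equal probabilities. \\

\noindent Let $W$ be a set of units with $0<\pi_k<1$. We write $Q_m^W$ for the conditional Poisson design of size $m$ in $W$, under which a subset $r$ has probability proportional to $\prod_{k \in r} \pi_k/(1-\pi_k)$. For $r \subset W$, we use two random operations:
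\begin{itemize}
  \item $\Add(r,W)$: draw $T$ from $Q_{|r|+1}^W$, and add to $r$ one unit chosen uniformly in $T \setminus r$.
  \item $\Drop(r,W)$: draw $T$ from $Q_{|r|-1}^W$, and remove from $r$ one unit chosen uniformly in $r \setminus T$.
\end{itemize}
They implement the nested coupling of conditional Poisson samples constructed by \citet{bro:12}; the existence of such a coupling is due to \citet{jon:ner:96}.

\section{Revision of two inclusion probabilities} \label{sec:two}

\noindent Suppose in this section that $\pi'$ differs from $\pi$ for two units only:
\begin{equation} \label{eq:two}
\pi'_i=\pi_i-\varepsilon \quad \textrm{and} \quad \pi'_j=\pi_j+\varepsilon, \quad \textrm{with } \varepsilon>0.
\end{equation}
The other units with probability $0$ or $1$ keep their status. We remove them from the population and reduce $n$ accordingly, which leaves the form (\ref{eq:samp}) unchanged. Let $V$ be the set of the remaining units other than $i$ and $j$. Put $\sigma=\pi_i+\pi_j$, so that $0<\sigma<2$. If $V$ is empty, then $n=\sigma=1$ and we apply the rule of Keyfitz: when $i$ is in the sample, it is replaced by $j$ with probability $\varepsilon/\pi_i$. We now suppose that $V$ is not empty. \\

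\noindent Since $0<n-\sigma<|V|$, we have $0 \leq n-1 \leq |V|$ and the design $Q=Q_{n-1}^V$ is well defined. Let $\kappa_l$, $l \in V$, be its inclusion probabilities. For $r \subset V$, let
\begin{equation*}
a(r)=\sum_{l \in r}(1-\pi_l) \quad \textrm{and} \quad c(r)=\sum_{l \in V \setminus r} \pi_l,
\end{equation*}
and let $\bar a$ and $\bar c$ be their means under $Q$. None of these quantities is affected by the revision. We also put $t=\pi_i\pi_j$, $Z=\bar c+t$ and, for $|r|=n-1$,
\begin{equation} \label{eq:gh}
g(r)=\frac{\pi_i(1-\pi_j)\{c(r)+\pi_j\}}{Z}, \qquad
h(r)=\frac{\pi_j(1-\pi_i)\{c(r)+\pi_i\}}{Z}, \qquad
\pi_{ij}=\frac{t\,\bar a}{Z}.
\end{equation}
By Lemma \ref{lem:dec} in Appendix \ref{app:two}, the samples $r \cup \{i\}$ and $r \cup \{j\}$ have probabilities $Q(r)g(r)$ and $Q(r)h(r)$, and $\pi_{ij}$ is the joint inclusion probability of $i$ and $j$. We write $t'$, $Z'$, $g'$, $h'$ and $\pi'_{ij}$ for the same quantities computed with $\pi'$. \\

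\noindent We first take the case $t' \leq t$, in which the new probabilities of $i$ and $j$ are at least as far apart as the old ones. We then have
\begin{equation} \label{eq:Delta}
\Delta = \pi_{ij}-\pi'_{ij} = \bar a\,\bar c\left(\frac{1}{Z'}-\frac{1}{Z}\right) = \frac{\bar a\,\bar c\,(t-t')}{ZZ'} \; \geq \; 0.
\end{equation}
The update is described in Algorithm \ref{algo:1}. When $\Delta>0$, it uses the numbers
\begin{equation} \label{eq:theta}
\theta_l=\frac{\sigma\,\pi_l(1-\kappa_l)}{2\,\bar c\,(1-\pi_l)}
\quad \textrm{and} \quad
\phi_l=\frac{(2-\sigma)(1-\pi_l)\kappa_l}{2\,\bar a\,\pi_l},
\qquad l \in V,
\end{equation}
which lie in $[0,1/2]$ by Lemma \ref{lem:ineq}. \\

\begin{algorithm}[htb]
\caption{Forward update, from $p_\pi$ to $p_{\pi'}$, when $t' \leq t$} \label{algo:1}
Phase 1: Let $R=S \cap V$, and decide on a move.
\begin{itemize}
  \item If $i \in S$ and $j \notin S$, make Move 1 with probability $1-g'(R)/g(R)$.
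  \item If $i \in S$ and $j \in S$, make Move 2 with probability $\Delta/\pi_{ij}$.
  \item If $i \notin S$ and $j \notin S$, make Move 3 with probability $\Delta/(1-\sigma+\pi_{ij})$.
\end{itemize}
If no move is made, return $S'=S$.

\medskip
Phase 2: Build a subset $R'$ of $V$ of size $n-1$.
\begin{itemize}
  \item Move 1: take $R'=R$.
  \item Move 2: draw $l \in V \setminus R$ with probability proportional to $\pi_l$. With probability $1-\theta_l$, take $R'=R \cup \{l\}$. Otherwise, take $R'=\Add(R,V \setminus \{l\})$.
  \item Move 3: draw $l \in R$ with probability proportional to $1-\pi_l$. With probability $1-\phi_l$, take $R'=R \setminus \{l\}$. Otherwise, take $R'=\{l\} \cup \Drop(R \setminus \{l\},V \setminus \{l\})$.
\end{itemize}
Return $S'=R' \cup \{j\}$.
\end{algorithm}

\noindent Move 1 is the exchange used by Keyfitz. It does not alter the probability of selecting both $i$ and $j$, which has to decrease by $\Delta$, as does the probability of selecting neither. Moves 2 and 3 take care of this, by replacing $i$ with a third unit, or a third unit with $j$. The difficulty is to choose these third units so that the whole new design is a Sampford design. \\

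\noindent For $\Delta>0$, $l \in V$ and $|r|=n-1$, let $I_l=1$ if $l \in r$ and $I_l=0$ otherwise, and define
\begin{equation} \label{eq:uv}
\begin{split}
u_l(r) & = \frac{1}{\bar a}\Big\{(1-\pi_l)I_l+\frac{\sigma}{2\bar c}\,\pi_l(\kappa_l-I_l)\Big\}, \\
v_l(r) & = \frac{1}{\bar c}\Big\{\pi_l(1-I_l)+\frac{2-\sigma}{2\bar a}\,(1-\pi_l)(I_l-\kappa_l)\Big\}.
\end{split}
\end{equation}
Let $u(r)$ and $v(r)$ be their sums over $l \in V$, and take $u=v=0$ if $\Delta=0$. With these weights, Algorithm \ref{algo:2} runs the same update backwards. It covers the remaining case $t'>t$: the passage from $\pi'$ to $\pi$ is then of the type already treated, and we apply Algorithm \ref{algo:2} after exchanging the names of $\pi$ and $\pi'$, of $S$ and $S'$, and of $i$ and $j$.

\begin{algorithm}[htb]
\caption{Backward update, from $p_{\pi'}$ to $p_\pi$, when $t' \leq t$} \label{algo:2}
Phase 1: If $i \in S'$ or $j \notin S'$, return $S=S'$. Otherwise, let $R'=S' \cap V$ and choose among Moves 0, 1, 2, 3 with probabilities proportional to
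\begin{equation*}
h(R'), \qquad g(R')-g'(R'), \qquad \Delta\,u(R'), \qquad \Delta\,v(R').
\end{equation*}

Phase 2:
\begin{itemize}
  \item Move 0: return $S=S'$.
  \item Move 1: return $S=R' \cup \{i\}$.
  \item Move 2: draw $l \in V$ with probability proportional to $u_l(R')$. Take $R=R' \setminus \{l\}$ if $l \in R'$, and $R=\Drop(R',V \setminus \{l\})$ if not. Return $S=R \cup \{i,j\}$.
  \item Move 3: draw $l \in V$ with probability proportional to $v_l(R')$. Return $S=R' \cup \{l\}$ if $l \notin R'$, and $S=\{l\} \cup \Add(R' \setminus \{l\},V \setminus \{l\})$ if not.
\end{itemize}
\end{algorithm}

\begin{prop} \label{prop:two}
Suppose that (\ref{eq:two}) holds and that $S$ is drawn from $p_\pi$. Then the updated sample $S'$ has distribution $p_{\pi'}$, at most one unit is replaced, and
\begin{equation} \label{eq:exact}
E|S' \setminus S| = \varepsilon+|\pi_{ij}-\pi'_{ij}|,
\end{equation}
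where $\pi_{ij}$ and $\pi'_{ij}$ are the joint inclusion probabilities of $i$ and $j$ under the two designs. No joint distribution with margins $p_\pi$ and $p_{\pi'}$ gives a smaller value.
\end{prop}

\noindent Proposition \ref{prop:two} is proved in Appendix \ref{app:two}. For a revision of two probabilities, it gives a closed-form solution to the transportation problem of \citet{cau:cox:ern:85}, whatever $n$ and $N$.

\section{General revision} \label{sec:gen}

\noindent An arbitrary revision is carried out two units at a time. Start from $x=\pi$. As long as $x \neq \pi'$, take the first unit $i$ with $x_i>\pi'_i$ and the first unit $j$ with $x_j<\pi'_j$. Transfer the amount $\varepsilon=\min(x_i-\pi'_i,\pi'_j-x_j)$ from $x_i$ to $x_j$, and update the current sample as in Section \ref{sec:two}, with fresh random numbers. We call this the \emph{Sampford update}.

\begin{prop} \label{prop:upper}
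Suppose that (IP) holds and that $S$ is drawn from $p_\pi$. The Sampford update produces a sample $S'$ with distribution $p_{\pi'}$, in $O(N^2n)$ arithmetic operations. It satisfies
\begin{equation} \label{eq:upper}
E|S' \setminus S| \; \leq \; L(n,b)\,\delta(\pi,\pi'),
\end{equation}
and also
\begin{equation} \label{eq:upper2}
E|S' \setminus S| \; \leq \; \delta(\pi,\pi')+\frac{1}{2}\sum_{k \in U}\big|\pi_k^2-(\pi'_k)^2\big|.
\end{equation}
\end{prop}

\noindent The proof is in Appendix \ref{app:upper}. The update needs only the current sample and the two vectors of probabilities. Since $S'$ is again a Sampford sample, the usual estimators and variance estimators remain valid. The update may also be repeated on any number of occasions, with the same guarantee each time. By (\ref{eq:delta}), it solves the transportation problem between any two Sampford designs of size $n$ to within the factor $L(n,b)$. Inequality (\ref{eq:upper2}) shows that large units do no harm as long as their own probabilities are not revised. \\

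\noindent The sample size may be revised as well. Suppose that $\pi'$ sums to an integer $n'>n$. We add $n'-n$ fictitious units with old probability $1$ and new probability $0$, and apply Proposition \ref{prop:upper} with $b=1$. This gives $E|S' \setminus S| \leq 2\sum_{k \in U}\max(\pi'_k-\pi_k,0)$. If $n'<n$, fictitious units with old probability $0$ and new probability $1$ give $E|S \setminus S'| \leq 2\sum_{k \in U}\max(\pi_k-\pi'_k,0)$.

\section{Optimality} \label{sec:opt}

\noindent One might hope to improve on (\ref{eq:upper}) by starting from another design, or by letting the new design be whatever suits the overlap. The next proposition, proved in Appendix \ref{app:lower}, rules this out.

\begin{prop} \label{prop:lower}
For all $n \geq 1$ and $b \in (0,1]$, every sequential procedure has a loss factor of at least $L(n,b)$. The smallest loss factor is therefore exactly $L(n,b)$, and it is attained by the Sampford design together with the Sampford update.
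\end{prop}

\noindent The Sampford update does not involve $b$, so a single procedure is minimax for all $b$. Proposition \ref{prop:lower} also shows that $n=1$ is the only sample size for which a sequential procedure can always reach the bound (\ref{eq:delta}). \\

\noindent We say that a procedure uses \emph{permanent random numbers} if $S=F(\pi,\omega)$ and $S'=F(\pi',\omega)$, where the function $F$ and the distribution of the random element $\omega$ depend on $N$ and $n$ only. The methods of \citet{nao:25} and \citet{ana:haq:ma:26} are of this kind. For $n=1$, the loss factor of such a procedure is known to be at least $2$ \citep{ang:spi:19,bav:20}. Their counting argument carries over to any $n$, see Appendix \ref{app:prn}.

\begin{prop} \label{prop:prn}
For all $n \geq 1$ and $b \in (0,1]$, a procedure which satisfies (SP1) and uses permanent random numbers has a loss factor of at least $2$.
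\end{prop}

\noindent Since $L(n,b)<2$ for $b<1$, no refinement of these methods can match Proposition \ref{prop:upper}. The gap is widest for small inclusion probabilities, where $L(n,b)$ is close to $1$.

\section{Numerical illustration} \label{sec:num}

\noindent Some values of $L(n,b)$ are given in Table \ref{tab:L}. If no inclusion probability exceeds $0.05$, the expected number of replacements is within $5\%$ of the bound (\ref{eq:delta}), for any sample size and any revision. \\

\begin{table}[htb]
\caption{Smallest loss factor $L(n,b)$ of a sequential procedure} \label{tab:L}
\begin{center}
\begin{tabular}{|l|cccc|} \hline
 & $b=0.05$ & $b=0.2$ & $b=0.5$ & $b=1$ \\ \hline
$n=1$  & 1     & 1     & 1     & 1 \\
$n=2$  & 1.026 & 1.111 & 1.333 & 2 \\
$n=5$  & 1.040 & 1.167 & 1.444 & 2 \\
$n=20$ & 1.048 & 1.192 & 1.487 & 2 \\ \hline
\end{tabular}
\end{center}
\end{table}

\noindent To illustrate Algorithm \ref{algo:1}, take $n=2$, $\pi=(0.4,0.6,0.2,0.8)$ and $\pi'=(0.2,0.8,0.2,0.8)$. We find $\bar a=\bar c=4/17$, $\pi_{12}=12/101$, $\pi'_{12}=2/21$, and $\theta_l=\phi_l=1/2$ for $l=3,4$. The joint distribution of the two samples is shown in Table \ref{tab:ex}. The expected number of replacements is $0.2+50/2121 \approx 0.224$. The bound (\ref{eq:delta}) is $0.2$, and independent selection gives $0.76$.

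\begin{table}[htb]
\caption{Joint distribution of $S$ (rows) and $S'$ (columns), rounded to four decimals} \label{tab:ex}
\begin{center}
\begin{tabular}{|c|cccccc|c|} \hline
 & $\{1,2\}$ & $\{1,3\}$ & $\{1,4\}$ & $\{2,3\}$ & $\{2,4\}$ & $\{3,4\}$ & $p_\pi$ \\ \hline
$\{1,2\}$ & 0.0952 & 0 & 0 & 0.0118 & 0.0118 & 0 & 0.1188 \\
$\{1,3\}$ & 0 & 0.0095 & 0 & 0.0182 & 0 & 0 & 0.0277 \\
$\{1,4\}$ & 0 & 0 & 0.0952 & 0 & 0.1582 & 0 & 0.2535 \\
$\{2,3\}$ & 0 & 0 & 0 & 0.0535 & 0 & 0 & 0.0535 \\
$\{2,4\}$ & 0 & 0 & 0 & 0 & 0.4277 & 0 & 0.4277 \\
$\{3,4\}$ & 0 & 0 & 0 & 0.0118 & 0.0118 & 0.0952 & 0.1188 \\ \hline
$p_{\pi'}$ & 0.0952 & 0.0095 & 0.0952 & 0.0952 & 0.6095 & 0.0952 & 1 \\ \hline
\end{tabular}
\end{center}
\end{table}

\section{Conclusion} \label{sec:conc}

\noindent The rule of Keyfitz extends to samples of any fixed size at a worst-case price of exactly $L(n,b)$, and keeping the Sampford design on every occasion adds nothing to this price. The result has three limits. When more than two probabilities are revised, the optimality is in the minimax sense, and a better coupling may exist for a particular pair of designs. The lower bound concerns a single revision, so a smaller average loss over many occasions is not excluded if the design may depend on past probabilities. Finally, we have not treated a redefinition of the strata. For repeated surveys with stable strata and costly recruitment, we suggest selecting the first sample by the Sampford method and maintaining it by the update of Section \ref{sec:gen}.

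\appendix

\section{Proof of Proposition \ref{prop:two}} \label{app:two}

\noindent If $V$ is empty, then $\pi_{ij}=\pi'_{ij}=0$ and the result is immediate. Suppose that $V$ is not empty. For $r \subset V$ of size $n-1$, we have $a(r)-c(r)=(n-1)-\sum_{l \in V}\pi_l$, and so
\begin{equation} \label{eq:ac}
a(r)-c(r)=\bar a-\bar c=\sigma-1.
\end{equation}
It follows that
\begin{equation} \label{eq:Z}
Z=\bar c+\pi_i\pi_j=\bar a+(1-\pi_i)(1-\pi_j).
\end{equation}
Since $a(r)+c(r)>0$, we get $Z \geq \max(\bar a,\bar c)>0$, and the same holds for $Z'$. If $\bar a\,\bar c=0$, then $n-1$ equals $0$ or $|V|$, and $Q$ is concentrated on one subset. Otherwise $1 \leq n-1 \leq |V|-1$, and $0<\kappa_l<1$ for all $l \in V$.

\subsection*{Preliminary results}

\noindent The first lemma is the coupling of \citet{bro:12}, in the form that we need.

\begin{Lemma} \label{lem:cps}
Let $1 \leq m \leq |W|$, and let $R$ and $R'$ have distributions $Q_{m-1}^W$ and $Q_m^W$. The pairs $(R,\Add(R,W))$ and $(\Drop(R',W),R')$ have the same distribution.
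\end{Lemma}

\begin{proof}
Fix $r \subset W$ of size $m-1$ and $k \in W \setminus r$, and let $r'=r \cup \{k\}$. The map $T \mapsto T^*=T \setminus \{k\}$ is a bijection from the subsets of size $m$ which contain $k$ to the subsets of size $m-1$ which do not. We have $Q_{m-1}^W(r)Q_m^W(T)=Q_m^W(r')Q_{m-1}^W(T^*)$, and
\begin{equation*}
|T \setminus r|=|T^* \setminus r|+1=|r \setminus T^*|+1=|r' \setminus T^*|.
\end{equation*}
Hence
\begin{equation*}
\sum_{T \ni k}\frac{Q_{m-1}^W(r)\,Q_m^W(T)}{|T \setminus r|}
=\sum_{T^* \not\ni k}\frac{Q_m^W(r')\,Q_{m-1}^W(T^*)}{|r' \setminus T^*|}.
\end{equation*}
The two sides are the probabilities that the two pairs are equal to $(r,r')$.
\end{proof}

\noindent For any $r \subset V$, let $w(r)$ be proportional to $\prod_{k \in r}\pi_k/(1-\pi_k)$, the constant being such that $w(r)=Q(r)$ when $|r|=n-1$. We have
\begin{equation} \label{eq:w}
\pi_l\,w(r)=(1-\pi_l)\,w(r \cup \{l\}) \quad \textrm{for } l \in V \setminus r.
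\end{equation}

\begin{Lemma} \label{lem:dec}
For $r \subset V$, we have
\begin{align*}
p_\pi(r \cup \{i,j\}) & = t\,w(r)c(r)/Z && \textrm{if } |r|=n-2, \\
p_\pi(r \cup \{i\}) & = Q(r)g(r) && \textrm{if } |r|=n-1, \\
p_\pi(r \cup \{j\}) & = Q(r)h(r) && \textrm{if } |r|=n-1, \\
p_\pi(r) & = (1-\sigma+t)\,w(r)a(r)/Z && \textrm{if } |r|=n.
\end{align*}
The probability of selecting both $i$ and $j$ is $t\bar a/Z$.
\end{Lemma}

\begin{proof}
By (\ref{eq:samp}), the four formulas hold up to a common constant. Summing (\ref{eq:w}) over $r$ and $l$ gives
\begin{equation} \label{eq:sums}
\sum_{|r|=n-2}w(r)c(r)=\bar a \quad \textrm{and} \quad \sum_{|r|=n}w(r)a(r)=\bar c,
\end{equation}
an empty sum being zero. From (\ref{eq:gh}),
\begin{equation} \label{eq:gplush}
g(r)+h(r)=\frac{(\sigma-2t)\,c(r)+t(2-\sigma)}{Z}.
\end{equation}
The total of the right-hand sides in the lemma, multiplied by $Z$, is therefore
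\begin{equation*}
t\bar a+(\sigma-2t)\bar c+t(2-\sigma)+(1-\sigma+t)\bar c=\bar c+t(\bar a-\bar c+2-\sigma),
\end{equation*}
which equals $Z$ by (\ref{eq:ac}). The constant is thus $1$, and the last claim follows from (\ref{eq:sums}).
\end{proof}

\begin{Lemma} \label{lem:ineq}
For any $l \in V$, we have
\begin{equation*}
(1-\pi_l)\,\bar c \; \geq \; \sigma\,\pi_l(1-\kappa_l)
\quad \textrm{and} \quad
\pi_l\,\bar a \; \geq \; (2-\sigma)(1-\pi_l)\kappa_l.
\end{equation*}
\end{Lemma}

\begin{proof}
Let $|r|=n-1$, $l \in r$ and $k \in V \setminus r$, and let $r^*$ be obtained from $r$ by replacing $l$ with $k$. Then $(1-\pi_l)\pi_kQ(r)=\pi_l(1-\pi_k)Q(r^*)$. As $(r,k)$ varies, $(r^*,k)$ runs once through all the pairs with $l \notin r^*$ and $k \in r^*$. Writing $E_Q$ for the mean under $Q$, we obtain by summation
\begin{equation*}
(1-\pi_l)\,E_Q(c\,I_l)=\pi_l\,E_Q\{a\,(1-I_l)\}.
\end{equation*}
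With $f=\pi_l\,a+(1-\pi_l)\,c$, this identity gives both
\begin{equation*}
(1-\pi_l)\,\bar c=E_Q\{f\,(1-I_l)\} \quad \textrm{and} \quad \pi_l\,\bar a=E_Q(f\,I_l).
\end{equation*}
If $l \notin r$, then $c(r) \geq \pi_l$, and (\ref{eq:ac}) yields $f(r)=c(r)+\pi_l(\sigma-1) \geq \sigma\pi_l$. If $l \in r$, then $a(r) \geq 1-\pi_l$, and $f(r)=a(r)+(1-\pi_l)(1-\sigma) \geq (2-\sigma)(1-\pi_l)$. The two inequalities follow.
\end{proof}

\subsection*{Proof of Proposition \ref{prop:two}}

\noindent We suppose that $t' \leq t$ until the last step. \\

\noindent \emph{Step 1: Algorithm \ref{algo:1} is well defined.} We can write
\begin{equation*}
g(r)=(1-\pi_j)\left\{c(r)\,\frac{\pi_i}{Z}+\frac{t}{Z}\right\}.
\end{equation*}
We have $1-\pi'_j \leq 1-\pi_j$, and $t'/Z' \leq t/Z$ because $t' \leq t$. We also have $\pi'_i/Z' \leq \pi_i/Z$, because $\pi_iZ'-\pi'_iZ=\varepsilon(\bar c+\pi_i\pi'_i) \geq 0$. Hence $g'(r) \leq g(r)$, which is a special case of the monotonicity proved by \citet{cor:24}. The probability of selecting neither $i$ nor $j$ is $1-\sigma+\pi_{ij}$ under $p_\pi$, and $1-\sigma+\pi'_{ij}$ under $p_{\pi'}$. Since $\pi'_{ij}$ and $1-\sigma+\pi'_{ij}$ are non-negative, $\Delta$ is at most $\pi_{ij}$ and at most $1-\sigma+\pi_{ij}$. Finally, if $\Delta>0$, then $\bar a\,\bar c>0$, the operations $\Add$ and $\Drop$ are applied to sets of admissible sizes, and $\theta_l,\phi_l \in [0,1/2]$ by Lemma \ref{lem:ineq}. \\

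\noindent \emph{Step 2: outcome of Moves 2 and 3.} Each of these moves has overall probability $\Delta$. Suppose that $\Delta>0$. Given Move 2, the set $R$ has distribution $w\,c/\bar a$ by Lemma \ref{lem:dec}. By (\ref{eq:w}), the pair $(R,l)$ then has probability $(1-\pi_l)Q(R \cup \{l\})/\bar a$. Hence the unit $l$ is drawn with probability $(1-\pi_l)\kappa_l/\bar a$, and given $l$ the set $R$ has distribution $Q_{n-2}^{V \setminus \{l\}}$. Consequently $R \cup \{l\}$ has distribution $Q(r)I_l/\kappa_l$. By Lemma \ref{lem:cps}, $\Add(R,V \setminus \{l\})$ has distribution $Q_{n-1}^{V \setminus \{l\}}$, which is $Q(r)(1-I_l)/(1-\kappa_l)$. Using (\ref{eq:theta}) and (\ref{eq:uv}),
\begin{equation} \label{eq:move2}
\Pr(\textrm{Move 2},\,l,\,R'=r)
=\Delta\,\frac{(1-\pi_l)\kappa_l}{\bar a}\,Q(r)\left\{(1-\theta_l)\frac{I_l}{\kappa_l}+\theta_l\frac{1-I_l}{1-\kappa_l}\right\}
=\Delta\,Q(r)\,u_l(r).
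\end{equation}
Given Move 3, the set $R$ has distribution $w\,a/\bar c$, and the pair $(R,l)$ has probability $\pi_lQ(R \setminus \{l\})/\bar c$. The unit $l$ is drawn with probability $\pi_l(1-\kappa_l)/\bar c$, and given $l$ the set $R \setminus \{l\}$ has distribution $Q_{n-1}^{V \setminus \{l\}}$. By Lemma \ref{lem:cps} again,
\begin{equation} \label{eq:move3}
\Pr(\textrm{Move 3},\,l,\,R'=r)
=\Delta\,\frac{\pi_l(1-\kappa_l)}{\bar c}\,Q(r)\left\{(1-\phi_l)\frac{1-I_l}{1-\kappa_l}+\phi_l\frac{I_l}{\kappa_l}\right\}
=\Delta\,Q(r)\,v_l(r).
\end{equation}
In particular, the weights $u_l(r)$ and $v_l(r)$ are non-negative. We have $\sum_l\pi_l(\kappa_l-I_l)=c(r)-\bar c$ and $\sum_l(1-\pi_l)(I_l-\kappa_l)=a(r)-\bar a$, and these two quantities are equal by (\ref{eq:ac}). Summing (\ref{eq:uv}) over $l$ gives
\begin{align}
u(r)+v(r) & = 2+\{c(r)-\bar c\}\left(\frac{1}{\bar a}+\frac{\sigma}{2\bar a\bar c}+\frac{1}{\bar c}+\frac{2-\sigma}{2\bar a\bar c}\right) \nonumber \\
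& = 2+\{c(r)-\bar c\}\,\frac{\sigma+2\bar c}{\bar a\,\bar c}, \label{eq:uplusv}
\end{align}
where we used $1+\bar a+\bar c=\sigma+2\bar c$. \\

\noindent \emph{Step 3: distribution of $S'$.} We claim that for $|r|=n-1$,
\begin{equation} \label{eq:balance}
g'(r)+h'(r)-g(r)-h(r)=\Delta\,\{u(r)+v(r)\}.
\end{equation}
The mean of $g+h$ under $Q$ is the probability $\sigma-2\pi_{ij}$ of selecting exactly one of $i$ and $j$. The left-hand side of (\ref{eq:balance}) therefore has mean $2\Delta$. By (\ref{eq:gplush}), $g+h$ is an affine function of $c(r)$ with slope $(\sigma-2t)/Z=(\sigma+2\bar c)/Z-2$. The left-hand side of (\ref{eq:balance}) is thus equal to
\begin{equation} \label{eq:lhs}
2\Delta+\{c(r)-\bar c\}(\sigma+2\bar c)\left(\frac{1}{Z'}-\frac{1}{Z}\right).
\end{equation}
If $\Delta>0$, the claim follows from (\ref{eq:Delta}) and (\ref{eq:uplusv}). If $\Delta=0$, then either $Z=Z'$, or there is only one subset of size $n-1$ and $c(r)=\bar c$. In both cases (\ref{eq:lhs}) vanishes, as claimed. \\

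\noindent Every move ends in a sample which contains $j$ but not $i$. A sample containing both units therefore has final probability $p_\pi(s)\pi'_{ij}/\pi_{ij}$, which is $p_{\pi'}(s)$ since the first formula of Lemma \ref{lem:dec} depends on $r$ only through $w(r)c(r)$. If $\pi_{ij}=0$, then $\pi'_{ij}=0$ and there is nothing to check. The same argument, with the last formula of Lemma \ref{lem:dec}, applies to the samples containing neither unit. For $|r|=n-1$, we have $\Pr(S'=r \cup \{i\})=Q(r)g'(r)$ by construction. By (\ref{eq:move2}), (\ref{eq:move3}) and (\ref{eq:balance}),
\begin{equation} \label{eq:final}
\Pr(S'=r \cup \{j\})=Q(r)\big[h(r)+\{g(r)-g'(r)\}+\Delta u(r)+\Delta v(r)\big]=Q(r)h'(r).
\end{equation}
Hence $S'$ has distribution $p_{\pi'}$. \\

\noindent \emph{Step 4: number of replacements.} Each move replaces exactly one unit. Move 1 has probability $(\pi_i-\pi_{ij})-(\pi'_i-\pi'_{ij})=\varepsilon-\Delta$, so that
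\begin{equation*}
E|S' \setminus S|=(\varepsilon-\Delta)+2\Delta=\varepsilon+\Delta.
\end{equation*}
Conversely, for any joint distribution with margins $p_\pi$ and $p_{\pi'}$,
\begin{align*}
E|S' \setminus S| \; \geq \; \Pr(S' \neq S) & \; \geq \; \Pr(j \in S',\,i \notin S')-\Pr(j \in S,\,i \notin S) \\
& \; = \; (\pi'_j-\pi'_{ij})-(\pi_j-\pi_{ij})=\varepsilon+\Delta.
\end{align*}

\noindent \emph{Step 5: the backward update.} We check that Algorithm \ref{algo:2} draws from the conditional distribution of $S$ given $S'$ under Algorithm \ref{algo:1}. If $i \in S'$ or $j \notin S'$, no move was made. If $S'=r \cup \{j\}$, the four terms in (\ref{eq:final}) correspond to no move and to Moves 1, 2 and 3, which gives Phase 1. Given Move 2, the unit $l$ has probability proportional to $u_l(r)$ by (\ref{eq:move2}). If $l \in r$, then $R=r \setminus \{l\}$. If $l \notin r$, then $r$ was produced by $\Add$, and by Lemma \ref{lem:cps} the set $R$ is distributed as $\Drop(r,V \setminus \{l\})$. Given Move 3, the unit $l$ has probability proportional to $v_l(r)$ by (\ref{eq:move3}). If $l \notin r$, then $R=r \cup \{l\}$. If $l \in r$, then $r \setminus \{l\}$ was produced by $\Drop$, and $R \setminus \{l\}$ is distributed as $\Add(r \setminus \{l\},V \setminus \{l\})$. The two algorithms thus define the same joint distribution. Since $|S' \setminus S|=|S \setminus S'|$, the case $t'>t$ follows by exchanging the two occasions.

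\section{Proof of Proposition \ref{prop:upper}} \label{app:upper}

\subsection*{Preliminary result}

\begin{Lemma} \label{lem:Delta}
Under (\ref{eq:two}) and (IP), we have
\begin{equation*}
|\pi_{ij}-\pi'_{ij}| \leq |t-t'| \quad \textrm{and} \quad |\pi_{ij}-\pi'_{ij}| \leq \{L(n,b)-1\}\,\varepsilon.
\end{equation*}
\end{Lemma}

\begin{proof}
By symmetry we may suppose that $t' \leq t$. We may also suppose that $\Delta>0$, so that $V$ is not empty and $n \geq 2$. The first inequality follows from (\ref{eq:Delta}), since $\bar c \leq Z$ and $\bar a \leq Z'$. For the second one, let $x=\pi'_i$ and $y=\pi'_j$. We have $x<1$, $y \leq b$ and
\begin{equation*}
t-t'=\varepsilon(y-x-\varepsilon) \; \leq \; \varepsilon\,y(1-x).
\end{equation*}
We have $\bar a \leq n-1$, and all the more so if $n$ is the sample size before the removal of the units with probability $1$. By (\ref{eq:Z}),
\begin{equation*}
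\frac{\bar a}{Z'}=\frac{\bar a}{\bar a+(1-x)(1-y)} \; \leq \; \frac{n-1}{n-1+(1-x)(1-y)} \; \leq \; \frac{n-1}{(1-x)(n-y)}.
\end{equation*}
Inserting these two bounds and $\bar c \leq Z$ in (\ref{eq:Delta}), we obtain
\begin{equation*}
\Delta \; \leq \; \varepsilon\,\frac{y(n-1)}{n-y} \; \leq \; \varepsilon\,\frac{b(n-1)}{n-b}. \qedhere
\end{equation*}
\end{proof}

\subsection*{Proof of Proposition \ref{prop:upper}}

\noindent The sequence of transfers depends on $\pi$ and $\pi'$ only. Each transfer brings at least one more component to its final value, so there are at most $N$ of them. Every component moves monotonically from $\pi_k$ to $\pi'_k$. Hence all the intermediate vectors are bounded by $b$, and the amounts $\varepsilon$ sum to $\delta(\pi,\pi')$. By Proposition \ref{prop:two} and induction, the current sample always has the Sampford distribution for the current vector. \\

\noindent A unit of $S' \setminus S$ must enter the sample at some step. Thus $E|S' \setminus S|$ is at most the sum over the steps of the quantities (\ref{eq:exact}), and the second inequality of Lemma \ref{lem:Delta} gives (\ref{eq:upper}). For a transfer of the form (\ref{eq:two}), the identity $2t=\sigma^2-\pi_i^2-\pi_j^2$ implies
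\begin{equation*}
2|t-t'| \; \leq \; \big|\pi_i^2-(\pi'_i)^2\big|+\big|\pi_j^2-(\pi'_j)^2\big|.
\end{equation*}
These terms telescope over the steps, by monotonicity, and the first inequality of Lemma \ref{lem:Delta} gives (\ref{eq:upper2}). \\

\noindent A step requires the probabilities $\kappa_l$, at most one conditional Poisson sample, and $O(N)$ further operations. The elementary symmetric polynomials of degree at most $n$ in the odds $\pi_k/(1-\pi_k)$ can be tabulated for all the initial and final segments of a list of units in $O(Nn)$ operations. Each $\kappa_l$ is then obtained in $O(n)$ operations by convolving the two segments on either side of $l$. A conditional Poisson sample is drawn in one pass through the list, each conditional probability of selection being a ratio read from the table of final segments. The total is $O(N^2n)$.

\section{Proof of Proposition \ref{prop:lower}} \label{app:lower}

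\noindent For $n=1$, the bound follows from (\ref{eq:delta}). Let $n \geq 2$, and take an integer $M$ large enough for $\eta=(n-b)/(M-1)$ to be smaller than $b$. Let $N=M+1$, and
\begin{equation*}
\pi_1=\ldots=\pi_M=\eta, \qquad \pi_N=b-\eta.
\end{equation*}
These probabilities sum to $n$. Since $S$ has size $n$,
\begin{equation*}
\sum_{k=1}^M\Pr(k \in S,\,N \notin S)=n\Pr(N \notin S)=n(1-b+\eta).
\end{equation*}
There is therefore a unit $i \leq M$ with $\Pr(i \in S,\,N \notin S) \leq n(1-b+\eta)/M$. By (SP2), this holds for the same unit $i$ whatever $\pi'$. We choose $\pi'_i=0$, $\pi'_N=b$, and $\pi'_k=\pi_k$ otherwise. Then (IP) holds and $\delta(\pi,\pi')=\eta$. \\

\noindent The event $A=\{i \in S\}$ has probability $\eta$, and the event $B=\{N \in S' \setminus S\}$ has probability at least $\eta$. Since $i \notin S'$ almost surely, the two samples differ on $A \cup B$. Moreover, $A \cap B$ is contained in $\{i \in S,\,N \notin S\}$. Using $M\eta=n-b+\eta$, we obtain
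\begin{equation*}
\frac{E|S' \setminus S|}{\delta(\pi,\pi')} \; \geq \; \frac{\Pr(A)+\Pr(B)-\Pr(A \cap B)}{\eta} \; \geq \; 2-\frac{n(1-b+\eta)}{n-b+\eta}.
\end{equation*}
As $M \to \infty$, the right-hand side tends to $2-n(1-b)/(n-b)=L(n,b)$. The Sampford design with the Sampford update satisfies (SP1) and (SP2), and it attains this value by Proposition \ref{prop:upper}.

\section{Proof of Proposition \ref{prop:prn}} \label{app:prn}

\noindent Take $N$ such that $n/(N-1) \leq b$. For $k \in U$, let $\pi^{(k)}$ give the probability $0$ to unit $k$ and $n/(N-1)$ to all the others, and let $S_k=F(\pi^{(k)},\omega)$. For $k \neq m$, we have $\delta(\pi^{(k)},\pi^{(m)})=n/(N-1)$. Let $f_l$ be the number of samples $S_k$ which contain unit $l$. Almost surely, $f_l \leq N-1$ and $\sum_l f_l=nN$. The vector $(f_l)$ is thus majorized by the vector with $n$ components equal to $N-1$, one equal to $n$, and the others equal to $0$. Hence $\sum_l f_l^2 \leq n(N-1)^2+n^2$, and
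\begin{equation*}
\sum_{k \neq m}|S_m \setminus S_k|=\sum_{l \in U}f_l(N-f_l) \; \geq \; n(2N-1-n).
\end{equation*}
We take expectations and average over the $N(N-1)$ ordered pairs. For at least one pair,
\begin{equation*}
\frac{E|S_m \setminus S_k|}{\delta(\pi^{(k)},\pi^{(m)})} \; \geq \; 2-\frac{n+1}{N},
\end{equation*}
and it remains to let $N \to \infty$.

\end{document}
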